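\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A direct proof of correlation decay in local algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a randomized local algorithm run on a $d$-regular graph of large girth.
Backhausz, Szegedy and Vir\'ag showed that its outputs at distance $k$ have
correlation at most $(k+1-2k/d)(d-1)^{-k/2}$ in absolute value. We derive this
bound, for local algorithms and for all factor of i.i.d.\ processes on the
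$d$-regular tree, from Parseval's identity, the inequality of arithmetic and
geometric means, and a sum of $k$ equal terms. No operator or random walk
estimate is involved. The same sum gives the extension to Ramanujan graphings.
One explicit construction then shows that the bound is optimal and determines
the closure of the set of correlation sequences.
\end{abstract}

\section{Introduction}

In a randomized local algorithm the vertices of a graph receive independent
random labels, and every vertex computes an output from the labeled ball of
radius $r$ around it. All vertices use the same rule. On the infinite
$d$-regular tree $T_d$ the rule may also read all the labels, and the outputs
are then called a \emph{factor of i.i.d.}\ process.

The main theorem of Backhausz, Szegedy and Vir\'ag \cite{BSV} says that two
outputs at distance $k$ have correlation at most
\[
\Bigl(k+1-\frac{2k}{d}\Bigr)(d-1)^{-k/2}
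\]
in absolute value. This holds on $T_d$ and on $d$-regular graphs of girth at
least $k+2r+2$. It extends to processes coming from Ramanujan graphings. They
also describe the pointwise closure of the correlation sequences, and the
description shows that the bound is optimal. We prove all these statements.

The proof in \cite{BSV} has two stages. First, a rule is regarded as a function
on the Bernoulli graphing, and this graphing is shown to be Ramanujan. That
takes a spectral radius formula, approximation by rules of finite radius, and
Kesten's decay rate for return probabilities \cite{K}. Second, the
non-backtracking walk is expressed by Chebyshev polynomials, following
\cite{ABLS}, and these are maximized over the spectrum. The later extensions to
vertex-transitive graphs \cite{BV} and to distant subtrees \cite{BGHV} are
spectral as well.

Our proof, in Section \ref{sec:tree}, needs neither stage. We distribute the
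variance of each output among the vertices of the tree. By symmetry, a branch
that starts $i$ steps away from the output receives at most the fraction
$1/(d(d-1)^{i-1})$. One use of the inequality of arithmetic and geometric means
turns this into the theorem, with its exact constant. Section \ref{sec:local}
transfers the result to graphs of large girth.

For a general Ramanujan graphing the hypothesis itself is spectral. In Section
\ref{sec:graphing} we therefore pass to a spectral measure, as \cite{BSV} does,
and finish with the lemma of Section \ref{sec:tree} in place of the Chebyshev
estimates. The Ramanujan property of the Bernoulli graphing is now a corollary:
it is the case $k=1$ of the correlation bound. Section \ref{sec:char} approximates
every admissible correlation sequence by an explicit local algorithm. This
replaces the Kesten--McKay measure and the spectral projections used in
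\cite{BSV}.

The ingredients are known; our contribution is to combine them into a direct
proof. Product bases were used for the spectrum of Bernoulli shifts by Kechris
and Tsankov \cite{KT} and by Lyons and Nazarov \cite{LN}. Our distribution of
the variance is the Shapley value studied by Owen \cite{O}, or equivalently the
law of a uniform point of the spectral sample. Galicza and Pete \cite{GP}
combine it with symmetry, and it also appears in work on local coordination
(see \cite{PK} and its references). The closest earlier argument that we know
is due to Cs\'oka, Harangi and Vir\'ag \cite{CHV}, who reveal the labels in a
random order and bound the correlation of neighbors in terms of edge expansion.
The bound itself is the Harish-Chandra function of the tree, and our weighted
inequality is in the spirit of the estimates of Herz \cite{He}, Haagerup
\cite{Ha}, and Cowling, Haagerup and Howe \cite{CHH} for matrix coefficients.
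Lemma \ref{lem:poisson} is the classical Poisson formula for spherical
functions \cite{FN}. The algorithm of Section \ref{sec:char} adds random
frequencies and phases to radial test functions like those of Nilli \cite{N}
and of Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite{CGHV}.

\section{Factor of i.i.d.\ processes on the tree}\label{sec:tree}

Throughout the paper $d\geq 2$, and we write
\[
q=d-1,\qquad \beta_k=k+1-\frac{2k}{d}=1+k\,\frac{q-1}{d}.
\]
Correlations are taken only between real random variables of finite, positive
variance. The case $k=0$ is always trivial, so in the proofs $k\geq1$.

\begin{definition}
Let $\Omega$ be a probability space and let $o$ be a vertex of $T_d$. A
\emph{rule} is a function $f\in L^2(\Omega^{T_d})$ that is invariant under the
automorphisms fixing $o$. For an i.i.d.\ labeling $\omega\in\Omega^{T_d}$, the
\emph{output} at $v$ is $X_v=f(\omega\circ\gamma)$, where $\gamma$ is any
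automorphism with $\gamma(o)=v$. The family $(X_v)$ is a \emph{factor of
i.i.d.\ process}.
\end{definition}

As a function of the labels, $X_v$ is invariant under the automorphisms fixing
$v$. This is the only property of the outputs that the next proof uses.

\begin{theorem}\label{thm:main}
If $(X_v)$ is a factor of i.i.d.\ process on $T_d$ and $\dist(u,v)=k$, then
\[
|\corr(X_u,X_v)|\leq \beta_k\,q^{-k/2}.
\]
\end{theorem}

Let $u=v_0,v_1,\dots,v_k=v$ be the path from $u$ to $v$. For $w\in T_d$ let
$j(w)\in\{0,\dots,k\}$ be the index of the vertex of this path that is nearest
to $w$. Exchanging $u$ and $v$ replaces $j$ by $k-j$. We keep this notation for
the rest of the paper.

\begin{lemma}\label{lem:sum}
Let $W$ be a random vertex whose law is invariant under the automorphisms
fixing $u$. Then $\E\, q^{j(W)}\leq\beta_k$, with equality if
$\dist(u,W)\geq k$ almost surely.
\end{lemma}

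\begin{proof}
For $1\leq i\leq k$, we have $j(W)\geq i$ exactly when the path from $u$ to $W$
contains $v_i$. By symmetry, each of the $dq^{i-1}$ vertices at distance $i$
from $u$ is equally likely to lie on that path. At most one of them does, and
exactly one does if $\dist(u,W)\geq k$. Hence
\[
\E\, q^{j(W)}=1+\sum_{i=1}^k(q^i-q^{i-1})\,\PP\bigl(j(W)\geq i\bigr)
\leq 1+\sum_{i=1}^k\frac{q-1}{d}=\beta_k,
\]
with equality in the stated case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take an orthonormal basis of $L^2(\Omega)$ that contains the constant $1$.
Consider the products $e(\omega)=\prod_{w\in S}e_w(\omega_w)$, where $S=S(e)$
is a finite set of vertices and each $e_w$ is a nonconstant member of the
basis. They form an orthonormal basis of $L^2(\Omega^{T_d})$, which the
automorphisms of $T_d$ permute. Normalize the outputs to have mean $0$ and
variance $1$, and expand them:
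\[
X_u=\sum_e a_e\,e,\qquad X_v=\sum_e b_e\,e,\qquad \sum_e a_e^2=\sum_e b_e^2=1.
\]
Since the means vanish, only products with $S(e)\neq\emptyset$ occur.

Pick $e$ with probability $a_e^2$, and then pick $W$ uniformly from $S(e)$. An
automorphism fixing $u$ preserves $X_u$, so it preserves the law of $W$. In the
same way the weights $b_e^2$ give a random vertex $W'$ whose law is invariant
under the automorphisms fixing $v$.

For every $e$ and every vertex $w$, the inequality of arithmetic and geometric
means gives
\[
2q^{k/2}\,|a_eb_e|\leq q^{j(w)}a_e^2+q^{k-j(w)}b_e^2 .
\]
Average this over $w\in S(e)$ and sum over $e$. By Parseval's identity
$\corr(X_u,X_v)=\sum_e a_eb_e$, so
\[
2q^{k/2}\,|\corr(X_u,X_v)|\leq \E\, q^{j(W)}+\E\, q^{k-j(W')}\leq 2\beta_k .
\]
The last step is Lemma \ref{lem:sum}, used once from each end of the path.
\end{proof}

\section{Local algorithms on graphs of large girth}\label{sec:local}

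A rule has \emph{radius} $r$ if it depends only on the labels within distance
$r$ of $o$. In a $d$-regular graph of girth at least $2r+2$, every ball of
radius $r$ is isomorphic to a ball of $T_d$. We can therefore label such a
graph independently from $\Omega$ and evaluate the rule at every vertex. This
is the \emph{randomized local algorithm} given by the rule.

\begin{theorem}\label{thm:local}
Let $G$ be a $d$-regular graph of girth at least $k+2r+2$. For every rule of
radius $r$, the outputs at two vertices $x,y\in G$ at distance $k$ have
correlation at most $\beta_kq^{-k/2}$ in absolute value.
\end{theorem}

\begin{proof}
Choose a covering $\phi:T_d\to G$, that is, a map sending the neighbors of each
vertex bijectively to the neighbors of its image, such that $v_0,\dots,v_k$ is
sent to a shortest path from $x$ to $y$. If two distinct vertices have the same
image, then the path between them projects to a closed non-backtracking walk,
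so their distance is at least $k+2r+2$. The union of the $r$-balls around $u$
and $v$ has diameter at most $k+2r$. Thus $\phi$ is injective on this union and
creates no new edges in it, so it maps the union isomorphically onto the union
of the $r$-balls around $x$ and $y$. The outputs at $x,y$ consequently have the
same joint law as $X_u,X_v$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Ramanujan graphings}\label{sec:graphing}

For any $d$-regular graph, let $A$ denote the adjacency operator, so that
$(Ah)(x)$ is the sum of $h$ over the neighbors of $x$.

\begin{definition}
A \emph{$d$-regular graphing} is a $d$-regular Borel graph $\GG$ on a standard
probability space $(Y,\nu)$ whose simple random walk is reversible with respect
to $\nu$. Then $A$ is self-adjoint on the space $L_0^2(Y)$ of square-integrable
functions of mean $0$. The graphing is \emph{Ramanujan} if the norm of $A$ on
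this space is at most $2\sqrt q$.
\end{definition}

A function $f\in L^2(Y)$ defines a process on $T_d$ as follows. Choose
$\phi(o)$ according to $\nu$, extend $\phi$ outwards to a covering
$T_d\to\GG$ by independent uniform choices, and put $X_w=f(\phi(w))$. By
reversibility the law of $\phi$ does not change when $o$ is replaced by a
neighbor, so any vertex may serve as $o$.

\begin{theorem}\label{thm:graphing}
If $\GG$ is Ramanujan and $\dist(u,v)=k$, then this process satisfies
$|\corr(X_u,X_v)|\leq\beta_kq^{-k/2}$.
\end{theorem}

Define polynomials by
\begin{equation}\label{eq:rec}
p_0(t)=1,\qquad p_1(t)=t/d,\qquad
t\,p_k(t)=p_{k-1}(t)+q\,p_{k+1}(t)\quad(k\geq1).
\end{equation}
In any $d$-regular graph, $(p_k(A)h)(x)$ is the mean of $h$ at the end of a
uniform non-backtracking walk of length $k$ from $x$. This follows by
induction: among the $d$ ways to add a step to such a walk, one undoes the last
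step and $q$ prolong the walk.

Normalize $f$ to have mean $0$ and variance $1$. The walk
$\phi(v_0),\dots,\phi(v_k)$ is a uniform non-backtracking walk from a
$\nu$-random point. If $\GG$ is Ramanujan, the spectral theorem gives a
probability measure $\eta$ on $[0,\pi]$, the same for all $k$, with
\begin{equation}\label{eq:spec}
\corr(X_u,X_v)=(f,p_k(A)f)=\int p_k(2\sqrt q\cos\theta)\,d\eta(\theta).
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $W$ be uniform among the vertices at distance $k$ from $u$, and let
$J=j(W)$. Then
\[
p_k(2\sqrt q\cos\theta)=q^{-k/2}\,\E\bigl[q^{J}\cos((k-2J)\theta)\bigr].
\]
\end{lemma}

\begin{proof}
Continue $v_0,\dots,v_k$ to an infinite ray, and hang $T_d$ from the far end of
this ray. Every vertex now has one parent and $q$ children, and the parent of
$v_i$ is $v_{i+1}$. Put $z=q^{-1/2}\exp(\mathrm{i}\theta)$. Define
$h:T_d\to\mathbb C$ by setting $h(u)=1$ and requiring that the value at a child
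be $z$ times the value at its parent. Then
$Ah=(z^{-1}+qz)h=(2\sqrt q\cos\theta)h$, and so
\[
p_k(2\sqrt q\cos\theta)=(p_k(A)h)(u)=\E\, h(W).
\]
The path from $u$ to $W$ goes up $J$ times and then down $k-J$ times, so
$h(W)=z^{k-2J}$. Take real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphing}]
By Lemmas \ref{lem:poisson} and \ref{lem:sum}, the integrand in
\eqref{eq:spec} has absolute value at most
$q^{-k/2}\,\E\, q^J=\beta_kq^{-k/2}$.
\end{proof}

The points of the \emph{Bernoulli graphing} $B_d$ are the injective labelings
of $T_d$ by $[0,1]$, up to automorphisms fixing $o$, with the law of i.i.d.\
uniform labels. The neighbors of a point are obtained by moving the root $o$ to
an adjacent vertex. This is a $d$-regular graphing \cite{HLS}. By construction,
its $L^2$ functions are the rules with $\Omega=[0,1]$, and the process of such
a function is the factor of i.i.d.\ process of the rule.

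\begin{corollary}\label{cor:bern}
The graphing $B_d$ is Ramanujan.
\end{corollary}

\begin{proof}
For a rule $f$ of mean $0$ and adjacent vertices $u,v$, Theorem \ref{thm:main}
gives
\[
|(f,Af)|=d\,|\cov(X_u,X_v)|\leq d\beta_1q^{-1/2}\|f\|_2^2=2\sqrt q\,\|f\|_2^2 .
\]
The norm of a self-adjoint operator is the supremum of $|(f,Af)|$ over unit
vectors.
\end{proof}

\section{Optimality and correlation sequences}\label{sec:char}

In this section $\Omega=[0,1]$. The \emph{correlation sequence} of a factor of
i.i.d.\ process lists the correlations at distances $k=0,1,2,\dots$.

\begin{theorem}\label{thm:char}
The pointwise closure of the set of correlation sequences of factor of i.i.d.\
processes consists of the sequences
\begin{equation}\label{eq:seq}
x_k=\int p_k(2\sqrt q\cos\theta)\,d\eta(\theta),
\end{equation}
where $\eta$ is a probability measure on $[0,\pi]$. Each of them is a limit of
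correlation sequences of rules of finite radius. One of them is
$x_k=\beta_kq^{-k/2}$, so the bound in Theorems \ref{thm:main},
\ref{thm:local} and \ref{thm:graphing} is the best one that depends only on $d$
and $k$.
\end{theorem}

\begin{proof}
Every correlation sequence has the form \eqref{eq:seq}, by Corollary
\ref{cor:bern} and \eqref{eq:spec}. The sequences of this form make up a closed
set, because the probability measures on $[0,\pi]$ are weakly compact. The
point mass at $0$ gives $x_k=\beta_kq^{-k/2}$, by Lemmas \ref{lem:poisson} and
\ref{lem:sum}.

It remains to approximate \eqref{eq:seq} for a given $\eta$. Let every vertex
$w$ use its label to draw a frequency $\theta_w$ with law $\eta$ and an
independent uniform phase $\psi_w\in[0,2\pi]$. Consider the outputs
\[
X_v=\sqrt2\sum_{w:\ \dist(v,w)\leq r}
q^{-\dist(v,w)/2}\cos\bigl(\dist(v,w)\,\theta_w+\psi_w\bigr),
\]
which come from a rule of radius $r$. The terms have mean $0$, and terms
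belonging to different vertices $w$ are independent. For fixed $s,t$ we have
$2\,\E[\cos(s+\psi_w)\cos(t+\psi_w)]=\cos(s-t)$. A sphere of radius $n\geq1$
has $dq^{n-1}$ vertices, so each output has variance $1+rd/q$.

Fix $k$ and let $r\geq 2k$. A vertex $w$ at distance $n$ from $u$ is at
distance $n+k-2j(w)$ from $v$. If both distances are at most $r$, its
contribution to $\cov(X_u,X_v)$ is
\[
q^{-n}\,q^{j(w)-k/2}\int\cos\bigl((k-2j(w))\theta\bigr)\,d\eta(\theta),
\]
and otherwise it contributes nothing. For $k\leq n\leq r-k$, the whole sphere
of radius $n$ around $u$ contributes. For a uniform point $w$ of this sphere,
$j(w)$ has the law of $J$, since it is determined by the first $k$ steps from
$u$ towards $w$. By Lemma \ref{lem:poisson}, the sphere therefore contributes
exactly $(d/q)x_k$. Each of the other $2k$ spheres with $0\leq n\leq r$
contributes at most $(d/q)q^{k/2}$ in absolute value. Hence, as $r\to\infty$,
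\[
\corr(X_u,X_v)=\frac{(r-2k+1)(d/q)\,x_k+O(1)}{1+rd/q}\longrightarrow x_k .
\qedhere
\]
\end{proof}

To compare this with \cite[Theorem 5.1]{BSV}, let $U_k$ be the Chebyshev
polynomials of the second kind, with $U_{-1}=0$ and $U_{-2}=-1$. Their
recursion $2xU_k=U_{k-1}+U_{k+1}$, together with \eqref{eq:rec}, gives
$p_k(2\sqrt q\,x)=q^{-k/2}\bigl(qU_k(x)-U_{k-2}(x)\bigr)/d$. This is the
integrand used there, so the two descriptions agree under $x=\cos\theta$.

\end{document}
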